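\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\usepackage[margin=1.25in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Greedy Mixing with bounded Enstrophy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A greedy stirring strategy chooses the velocity field which makes the $\dot H^{-1}$ norm of a passive scalar decrease most in the immediate future. Simulations by Lin, Thiffeault and Doering indicate that, under an enstrophy constraint, such a short-sighted choice mixes exponentially fast. We prove that on the torus of any dimension $d\geq2$, every bounded scalar can lose a fraction $c\tau^2$ of its $\dot H^{-1}$ norm within any time $\tau\leq 1$, where $c$ depends on the dimension only. It follows that greedy stirring with an arbitrarily short positive horizon mixes \textit{every} initial datum at an \textit{exponential} rate. So does instantaneous steepest descent, if it is restarted whenever it nearly stalls. In the plane, the proof rests on a dichotomy: either the first variation of the norm is large, or its second variation is uniformly negative on many disjoint cells. We also show that the planar inequality fails under a palenstrophy constraint.
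\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\rho$ be a passive scalar on the torus $\T^d=\R^d/\mathbb{Z}^d$, $d\geq 2$, stirred by a divergence-free velocity field $u$:
\begin{equation}
\label{transport}
\begin{cases}\partial_t\rho+\dv(u\rho)=0 & \mbox{on }\R_+\times\T^d\\ \rho(0,\cdot)=\bar\rho & \mbox{on }\T^d.\end{cases}
\end{equation}
The datum $\bar\rho$ is bounded and mean-free, and mixing is measured by the \textit{mix norm} $\|\rho\|_{\dot H^{-1}}$. We call $u$ \textit{admissible} if it is divergence-free and mean-free and obeys the \textit{enstrophy} constraint $\|\nabla u(t,\cdot)\|_{L^2}\leq 1$. For such fields \eqref{transport} has a unique bounded solution, and all its $L^p$ norms are conserved \cite{DL}.

\medskip
The best possible decay is well understood. Building on the estimates of Crippa and De Lellis \cite{CDL}, Iyer, Kiselev and Xu \cite{IKX} and Seis \cite{Seis} proved that
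\begin{equation}
\label{lower}
\|\rho(t,\cdot)\|_{\dot H^{-1}}\geq Ce^{-ct}
\end{equation}
for all admissible fields, with positive constants depending on $\bar\rho\neq0$. Exponential decay is attained by the constructions of Yao and Zlato\v{s} \cite{YZ} and of Alberti, Crippa and Mazzucato \cite{ACM}. There are also fields which mix all sufficiently regular data exponentially, both time-periodic \cite{EZ,ELM} and random \cite{BBPS}. In each of these works the field is designed, or sampled, for the entire evolution.

\medskip
In computations one usually proceeds \textit{greedily}. Lin, Thiffeault and Doering \cite{LTD} proposed to select at each instant the admissible field which depletes the mix norm fastest, and to resort to the second time derivative when the first one vanishes for all fields. They observed exponential decay on $\T^2$. Further simulations appear in \cite{LLNMD} and in \cite{IKX}, where this strategy is put forward as a candidate for saturating \eqref{lower}. Optimization over a finite time horizon was studied numerically in \cite{CAG,FCS}, and a shell model of the problem is analyzed in \cite{GWSD}.

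\medskip
Does greedy stirring really mix exponentially? To our knowledge, it has not even been shown that it always mixes. (For qualitative results on mixing by controlled flows we refer to \cite{Hu}.) The known exponential mixers do not answer the question. They bound the mix norm at late times by a \textit{stronger} norm of the datum, and they may increase the mix norm for a long while before reducing it. A greedy strategy never makes such an investment. We therefore have to exclude local minima of the mix norm, and even states which are nearly local minima, uniformly over all scalars and however many length scales they contain.

\medskip
\noindent\textbf{Main Result.} There is $c=c(d)>0$ such that for every bounded mean-free $\bar\rho$ and every $0<\tau\leq1$, some admissible field achieves
\begin{equation}
\label{descentintro}
\|\rho(\tau,\cdot)\|_{\dot H^{-1}}\leq e^{-c\tau^2}\|\bar\rho\|_{\dot H^{-1}}\,.
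\end{equation}
Hence greedy stirring with any horizon $\tau$ mixes every datum exponentially, at a rate of at least $c\tau$. The instantaneous rule of \cite{LTD} also mixes every datum exponentially, provided that it is restarted each time its efficiency drops to a fixed, arbitrarily small, threshold.

\medskip
Some look-ahead or restart is indispensable, because the first variation of the mix norm vanishes on every eigenfunction of the Laplacian. We make no claim on the instantaneous rule with threshold exactly zero.

\medskip
For $d\geq3$, inequality \eqref{descentintro} follows by averaging the second variation over rotations and translations of one vortex. This is the computation behind the decay of negative Sobolev norms in the Kraichnan model, see Coghi and Maurelli \cite{CM} and Coti Zelati, Drivas and Gvalani \cite{CDG}. Proving instability by averaging second variations is a classical device, used for instance by Lawson and Simons \cite{LS}.

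\medskip
The planar case is critical, and it occupies most of the paper. In the plane a vortex gains nothing, on average, from the parts of the scalar which oscillate much faster than the vortex itself. We therefore use vortices whose sizes vary from place to place. As in the cellular constructions of \cite{YZ,ACM}, whose scaling was analyzed in general by Crippa and Schulze \cite{CS}, rescaled building blocks on disjoint cells cost an enstrophy which depends only on their total area. The new difficulty is to \textit{find} the cells inside an arbitrary scalar. Critical points of the mix norm correspond to steady solutions of the Euler equations, and we can only control them at a regularity at which steady solutions are extremely flexible \cite{ChSz}. The scale invariance of the cost is essential: under a palenstrophy constraint \eqref{descentintro} is false in the plane.

\medskip
The paper proceeds as follows. Chapter \ref{chdef} defines the greedy strategies, and Chapter \ref{chvar} describes how building blocks act on the mix norm. In Chapter \ref{chmain} we state the Main Theorem and derive it from two results: a minimal gain on a single cell, proved in Chapter \ref{chgain}, and a multiscale estimate which provides many cells, proved in Chapter \ref{chmulti}. Appendix \ref{applemmas} contains the proofs of the auxiliary lemmas, Appendix \ref{apphigh} treats $d\geq3$, and Appendix \ref{apppal} concerns the palenstrophy constraint.

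\section{Definitions of mix energy and greedy strategies}
\label{chdef}

To a bounded mean-free scalar $\rho$ we associate its potential $\varphi$, its field $g$ and its \textit{mix energy}:
\begin{equation*}
-\Delta\varphi=\rho\,,\qquad g=\nabla\varphi\,,\qquad E(\rho)=\frac12\int_{\T^d}|g|^2=\frac12\|\rho\|_{\dot H^{-1}}^2\,.
\end{equation*}
By elliptic regularity $\|g\|_{C^{1/2}}\leq C\|\rho\|_\infty$. With $\Sigma(z)=z\otimes z-\frac12|z|^2I$ we have $\dv\Sigma(g)=-\rho g$. Let $U=U(\rho)$ be the mean-free solution of the Stokes system
\begin{equation}
\label{stokes}
-\Delta U+\nabla p=\dv\Sigma(g)\,,\qquad \dv U=0\,.
\end{equation}
Along a solution of \eqref{transport},
\begin{equation*}
\frac{d}{dt}E(\rho)=\int\rho\,u\cdot g=-\int\nabla U:\nabla u\,.
\end{equation*}

\begin{definition}[Instantaneous rule]
The \textit{force} of $\rho$ is $F(\rho)=\|\nabla U\|_{L^2}$. If $F(\rho)>0$, the \textit{instantaneous rule} is $u=U/F$. It gives $\frac{d}{dt}E=-F$, the fastest decrease among admissible fields.
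\end{definition}

\begin{definition}[Optimal step]
A \textit{$\tau$-optimal step} from $\bar\rho$ is an admissible field on $[0,\tau]$ which minimizes $E(\rho(\tau,\cdot))$.
\end{definition}

\begin{lemma}
\label{existence}
From every bounded mean-free datum there is a $\tau$-optimal step. Moreover, for every $\kappa>0$, the evolution by the instantaneous rule exists as long as $F>\kappa E$.
\end{lemma}
\begin{proof}
See Appendix \ref{proofexistence}.
\end{proof}

\begin{definition}[Greedy strategies]
Let $\tau,\kappa>0$.
\begin{itemize}
\item[(i)] A solution is \textit{$\tau$-greedy} if its velocity is a $\tau$-optimal step on each interval $[n\tau,(n+1)\tau]$.
\item[(ii)] A solution is a \textit{$(\kappa,\tau)$-steepest descent} if it follows the instantaneous rule while $F>\kappa E$, and whenever $F\leq\kappa E$ it performs one $\tau$-optimal step, called a \textit{restart}, before testing this condition again.
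\end{itemize}
\end{definition}

\section{Cellular variations}
\label{chvar}

\begin{definition}[Cells and building blocks]
A \textit{cell} is an open ball $D\subset\T^d$ of radius $r\leq\frac14$. A \textit{building block} on $D$ is a divergence-free field $v\in C_c^\infty(D;\R^d)$ with $\|\nabla^jv\|_\infty\leq r^{1-j}$ for $j=0,\dots,3$. We use the same word for balls in $\R^d$. If $v$ is a building block on the unit ball, then
\begin{equation*}
v_{y,r}(x)=r\,v\left(\frac{x-y}{r}\right)
\end{equation*}
is a building block on $B(y,r)$.
\end{definition}

Let $\Pi_{\T}$ and $\Pi$ be the orthogonal projections onto gradients in $L^2(\T^d)$ and in $L^2(\R^d)$. Write $Dv=(\partial_jv_i)$ and $S_v=Dv+Dv^T$, and set
\begin{equation}
\label{defq}
q_{\T}(v;g)=\|\Pi_{\T}(S_vg)\|_{L^2}^2-\int\Big(|Dv^Tg|^2+g\cdot(Dv)^2g-g\cdot(v\cdot\nabla Dv)g\Big)\,.
\end{equation}
For compactly supported $v$ on $\R^d$, we define $q(v;g)$ by the same formula with $\Pi$ in place of $\Pi_{\T}$. Both expressions are quadratic in $v$ and in $g$, and they involve $g$ only on the support of $v$. We always identify a cell with a ball in $\R^d$. The next lemma says that $q_{\T}$ is the second variation of the mix energy.

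\begin{lemma}
\label{expansion}
Let $v$ be a sum of building blocks on finitely many disjoint cells $D_i$, and let $\rho_\alpha$ be the result of transporting $\rho$ by $v$ for a time $|\alpha|\leq1$. Then
\begin{equation*}
\Big|E(\rho_\alpha)-E(\rho)-\alpha\int g\cdot Dv\,g-\frac{\alpha^2}{2}q_{\T}(v;g)\Big|\leq C(d)|\alpha|^3\sum_i\int_{D_i}|g|^2\,.
\end{equation*}
\end{lemma}

We write $g_D$ for the average of $g$ on $D$. Fourier transforms on $\R^d$ are unitary, and frequencies on $\T^d$ lie in $2\pi\mathbb{Z}^d$.

\begin{lemma}
\label{formq}
Let $g\in L^2_{loc}$ be curl-free.
\begin{itemize}
\item[(i)] For a building block on a cell $D$ of radius $r$, the form $q_{\T}(v;\cdot)-q(v;\cdot)$ is weakly continuous along sequences in $L^2(D)$, and
\begin{equation*}
|q_{\T}(v;g)-q(v;g)|\leq Cr^d\|g-g_D\|^2_{L^2(D)}\,.
\end{equation*}
\item[(ii)] For a building block on a ball $D$, the form
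\begin{equation*}
q_0(v;g)=q(v;g)-\int\Sigma(g):D(v\cdot\nabla v)
\end{equation*}
does not change when a constant vector is added to $g$. In particular $|q_0(v;g)|\leq C\|g-g_D\|_{L^2(D)}^2$.
\item[(iii)] For a building block $v$ on the unit ball and $g\in L^2(\R^d)$,
\begin{equation*}
r^{-d}\int q(v_{y,r};g)\,dy=r^{-d}\int q_0(v_{y,r};g)\,dy=-\int m_v(rk)|\hat g(k)|^2\,dk\,,
\end{equation*}
where
\begin{equation*}
m_v(k)=\int|k\cdot\hat v(l)|^2\Big(1-\frac{|k|^2}{|k+l|^2}\Big)\,dl\,.
\end{equation*}
The same holds for periodic $g$, with $y\in\T^d$ and a sum over $k$.
\item[(iv)] If $d=2$ and $v\neq0$ has a radial stream function, then $m_v\geq0$, and $m_v(k)\geq c|k|^2$ for $|k|\leq1$.
\end{itemize}
\end{lemma}
\begin{proof}
Lemmas \ref{expansion} and \ref{formq} are proved in Appendices \ref{proofexpansion} and \ref{proofformq}.
\end{proof}

In the plane we need two quantities which describe $g$ near a point $x$ at a length scale $\sqrt s$. We write $f_s=e^{s\Delta}f$, and we extend functions on $\T^2$ periodically.

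\begin{definition}[Local energy and local activity]
For $d=2$ and $s>0$, let
\begin{equation*}
R_s=(\Sigma(g))_s-\Sigma(g_s)
\end{equation*}
be the traceless stress of the oscillations of $g$ below the scale $\sqrt s$. The \textit{local energy} $\mu$ and the \textit{local activity} $b$ are
\begin{align*}
\mu(x,s)&=\sup_{r\geq\sqrt s}\ \frac1{\pi r^2}\int_{\{y\in\R^2:\,|y-x|<r\}}|g|^2\,,\\
b(x,s)&=|R_s(x)|+\sqrt s\,|\nabla R_s(x)|+\sqrt s\,|\nabla g_s(x)|\,.
\end{align*}
\end{definition}

Both functions are continuous, and both are invariant under a rescaling of space which leaves the values of $g$ unchanged. The Gaussian decay of the heat kernel gives
\begin{equation}
\label{bmu}
|g_s(x)|^2\leq C\mu(x,s)\,,\qquad b\leq C(1+\mu)\,.
\end{equation}
Small activity means that at the scale $\sqrt s$ the field looks like a constant plus much finer oscillations with an isotropic stress.

\section{Main result and sketch of the proof}
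\label{chmain}

\begin{mainthm}
For every $d\geq2$ there is $c>0$ with the following property. For every bounded mean-free $\bar\rho$ on $\T^d$ and every $0<\tau\leq1$, there is an admissible field whose solution satisfies
\begin{equation}
\label{descent}
E(\rho(\tau,\cdot))\leq e^{-c\tau^2}E(\bar\rho)\,.
\end{equation}
Consequently:
\begin{itemize}
\item[(i)] every $\tau$-greedy solution satisfies $E(\rho(t,\cdot))\leq e^{-c\tau t}E(\bar\rho)$ for all $t\in\tau\mathbb{N}$;
\item[(ii)] every $(\kappa,\tau)$-steepest descent satisfies $E(\rho(t,\cdot))\leq e^{-\min(\kappa,c\tau)t}E(\bar\rho)$ at all times $t$ which are not interior to a restart.
\end{itemize}
\end{mainthm}

\begin{remark}[sharpness]
By \eqref{lower}, no admissible field mixes faster than exponentially. The power $\tau^2$ in \eqref{descent} is optimal too. Indeed, $\bar\rho=\sin(2\pi x_1)$ has zero force, so \eqref{Ulip} gives $F(\rho(t,\cdot))\leq C\|\rho(t,\cdot)-\bar\rho\|_{\dot H^{-1}}\leq Ct$ for every admissible field. Hence $E(\rho(\tau,\cdot))\geq E(\bar\rho)-C\tau^2$.
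\end{remark}

\begin{proof}[Proof of the Main Theorem]
Statements (i) and (ii) follow from \eqref{descent} and the definitions. For $d\geq3$ we prove \eqref{descent} in Appendix \ref{apphigh}. Let $d=2$. All constants $c,C$ below are universal.

\medskip
\emph{Step 1: A small force implies many unstable cells.} We claim that there is a universal $\kappa_0>0$ such that the following holds. If $\rho\neq0$ and $F(\rho)\leq\kappa_0E(\rho)$, then there are $0<M\leq\|g\|_\infty$ and building blocks $v_i$ on finitely many disjoint cells $D_i$, of total area $\Theta$, with
\begin{equation}
\label{cells}
q_{\T}(v_i;g)\leq-cM^2|D_i|\,,\qquad\int_{D_i}|g|^2\leq CM^2|D_i|\,,\qquad M^2\sqrt\Theta\geq cE(\rho)\,.
\end{equation}
Choose $M$ so that the function $\lambda^4|\{|g|>\lambda\}|$ reaches at least half of its supremum at $\lambda=2M$. The claim is invariant under multiplication of $\rho$ by a constant, so we may assume that $M=1$. Then
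\begin{equation}
\label{level}
A:=|\{|g|>2\}|>0\qquad\text{and}\qquad|\{|g|>\lambda\}|\leq32A\lambda^{-4}\quad\text{for all }\lambda>0\,.
\end{equation}
Integrating in $\lambda$ gives $E(\rho)\leq6\sqrt A$, and thus $F(\rho)\leq6\kappa_0\sqrt A$. We now use the two main ingredients.
\begin{itemize}
\item[(a)] If $\kappa_0$ is small, Theorem \ref{multiscale} provides universal $\eta,K>0$ such that the balls $B(x,\sqrt s)$ with $s\leq1$, $b(x,s)>\eta$ and $\mu(x,s)<K$ cover an area of at least $cA$.
\item[(b)] For each such $(x,s)$, Theorem \ref{gain} provides a cell $D\subset B(x,L\sqrt s)$ of radius at least $\delta\sqrt s$, and a building block on $D$ with $q_{\T}(v;g)\leq-\delta|D|$. Here $L$ and $\delta$ depend only on $\eta$ and $K$.
\end{itemize}
By the Vitali covering lemma we can select finitely many of these points $(x_i,s_i)$ so that the balls $B(x_i,L\sqrt{s_i})\subset\T^2$ are disjoint and $\sum_is_i\geq cA$. The corresponding cells are disjoint, they have total area $\Theta\geq cA$, and $\int_{D_i}|g|^2\leq\pi KL^2s_i\leq C|D_i|$. This proves \eqref{cells}.

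\medskip
\emph{Step 2: The cellular move.} Let $v=\sum_i\pm v_i$. When we average over all choices of signs, the linear term in Lemma \ref{expansion} disappears and $q_{\T}(v;g)$ becomes $\sum_iq_{\T}(v_i;g)$. Let $\alpha=\alpha_0\tau$, with a small universal $\alpha_0\leq\frac12$. By \eqref{cells}, some choice of signs gives
\begin{equation*}
E(\rho_\alpha)\leq E(\rho)-(c\alpha^2-C\alpha^3)M^2\Theta\leq E(\rho)-c'\alpha^2M^2\Theta\,.
\end{equation*}
Whatever the radii of the cells are, $\|\nabla v\|_{L^2}\leq\sqrt\Theta$. So the field $v/\sqrt\Theta$ is admissible, and it produces $\rho_\alpha$ in the time $T=\alpha\sqrt\Theta\leq\tau/2$. By the last inequality in \eqref{cells} and since $M\leq C\|\rho\|_\infty$,
\begin{equation}
\label{move}
E(\rho)-E(\rho_\alpha)\geq c\tau E(\rho)\,T\qquad\text{and}\qquad T\geq c\tau E(\rho)\|\rho\|_\infty^{-2}\,.
\end{equation}

\medskip
\emph{Step 3: Iteration.} Starting from $\bar\rho\neq0$, follow the instantaneous rule while $F>\kappa_0E$, and perform a cellular move whenever $F\leq\kappa_0E$. Stop at the first time, not interior to a cellular move, at which $E\leq\frac12E(\bar\rho)$ or $t\geq\tau/2$. By the second inequality in \eqref{move}, this happens after finitely many moves, and it happens no later than $\tau$. From then on set $u=0$.

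Until we stop, the energy decreases at an average speed of at least $\frac12\min(\kappa_0,c\tau)E(\bar\rho)$. So either the energy has been halved, or it has dropped by at least $c\tau^2E(\bar\rho)$. This proves \eqref{descent}.
\end{proof}

\section{Minimal gain in each cell}
\label{chgain}

In this chapter $d=2$, and we prove ingredient (b) of \emph{Step 1}. It rests on a Liouville theorem: a field which no small vortex can destabilize is constant. Fix a building block $w\neq0$ on the unit disc with a radial stream function. Then $w\cdot\nabla w=\nabla P$ for a radial function $P\in C_c^\infty(B(0,1))$.

\begin{lemma}
\label{liouville}
Let $g\in L^2_{loc}(\R^2)$ be curl-free, with $\int_{B(0,\ell)}|g|^2\leq C_0\ell^2$ for all $\ell\geq1$. Assume that for some $r_0>0$,
\begin{equation}
\label{stable}
q(w_{y,r};g)\geq-C_0r^2\|g-g_{B(y,r)}\|^2_{L^2(B(y,r))}\qquad\text{for all }y\in\R^2,\ r\leq r_0\,.
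\end{equation}
Then $g$ is constant.
\end{lemma}

\begin{proof}
Let $\ell\geq1$. Take a cutoff function $\zeta$ which equals $1$ on $B(0,\ell)$, is supported in $B(0,2\ell)$, and satisfies $|\nabla^j\zeta|\leq C\ell^{-j}$. Let $\mathcal{A}=\{\ell/2<|x|<3\ell\}$. Let $\psi$ be any function such that $g-\nabla\psi$ is constant, and set
\begin{equation*}
G=\nabla(\zeta\psi)\,,\qquad\Lambda^2=\int_{\mathcal{A}}\big(\ell^{-2}|\nabla\psi|^2+\ell^{-4}\psi^2\big)\,.
\end{equation*}
We first prove the Caccioppoli inequality
\begin{equation}
\label{cacc}
\|\nabla G\|_{L^2}^2\leq C\Lambda^2+C\Big|\int\Sigma(g):D^2(\zeta^2)\Big|\,.
\end{equation}
For small $r$, define
\begin{equation*}
\mathcal{D}(r)=\int m_w(rk)|\hat G|^2\,dk\,,\qquad\mathcal{O}(r)^2=\int\min(1,r^2|k|^2)|\hat G|^2\,dk\,.
\end{equation*}
By Plancherel's theorem and by Lemma \ref{formq}(iv),
\begin{equation}
\label{osc}
r^{-2}\int\|G-G_{B(y,r)}\|_{L^2(B(y,r))}^2\,dy\leq C\mathcal{O}(r)^2\,,\qquad\mathcal{O}(r)^2\leq C\sum_{j\geq0}\mathcal{D}(2^{-j}r)\,.
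\end{equation}
On $B(y,r)$ the field $\zeta(y)g$ differs by a constant from $G-e_y$, where
\begin{equation*}
e_y=(\zeta-\zeta(y))\nabla\psi+\psi\nabla\zeta-(\psi\nabla\zeta)_{B(y,r)}\,.
\end{equation*}
The Poincar\'e inequality gives $r^{-2}\int\|e_y\|^2_{L^2(B(y,r))}\,dy\leq Cr^2\Lambda^2$. Let $P_r=r^{-2}P(\cdot/r)$. By Lemma \ref{formq}(ii),
\begin{equation*}
\zeta(y)^2q(w_{y,r};g)=q_0(w_{y,r};G-e_y)+r^4\zeta(y)^2\int\Sigma(g):D^2P_r(\cdot-y)\,.
\end{equation*}
We integrate this identity against $r^{-2}dy$ and expand $q_0$ bilinearly. Using \eqref{stable}, Lemma \ref{formq}(ii), (iii) and the first inequality in \eqref{osc}, we obtain
\begin{equation*}
\mathcal{D}(r)\leq C\big(r\Lambda\mathcal{O}(r)+r^2\Lambda^2+r^2\mathcal{O}(r)^2\big)+r^2\Lambda_1(r)\,,
\end{equation*}
where
\begin{equation*}
\Lambda_1(r)=\sup_{r'\leq r}\Big|\int\Sigma(g):D^2(\zeta^2*P_{r'})\Big|\,.
\end{equation*}
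Both $\mathcal{O}$ and $\Lambda_1$ are nondecreasing. Summing over the radii $2^{-j}r$, we see from \eqref{osc} that $\mathcal{O}(r)^2$ obeys the same bound as $\mathcal{D}(r)$, up to a constant factor. For small $r$ the terms containing $\mathcal{O}(r)$ can be absorbed, and we get $\mathcal{O}(r)^2\leq Cr^2(\Lambda^2+\Lambda_1(r))$. Dividing by $r^2$ and letting $r\to0$ proves \eqref{cacc}.

We now apply \eqref{cacc} twice. First, take $\psi$ with $\nabla\psi=g$ and with zero mean on $\mathcal{A}$. The right-hand side is at most $C\ell^{-2}\int_{\mathcal{A}}|g|^2\leq C$, so that $\nabla g\in L^2(\R^2)$. Second, take $\psi$ such that both $\psi$ and $\nabla\psi$ have zero mean on $\mathcal{A}$. Then $\Lambda^2\leq C\int_{\mathcal{A}}|\nabla g|^2$, and
\begin{equation*}
\Big|\int\Sigma(g):D^2(\zeta^2)\Big|=\Big|\int(\dv g)\,g\cdot\nabla(\zeta^2)\Big|\leq C\|\nabla g\|_{L^2(\mathcal{A})}\,.
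\end{equation*}
Both terms tend to zero as $\ell\to\infty$. Hence $\nabla g=0$.
\end{proof}

We also use the H-measures of Tartar \cite{Tartar} and G\'erard \cite{Gerard}, in the following form.

\begin{theorem}[Tartar, G\'erard]
\label{hmeasure}
Let $h_n\rightharpoonup0$ in $L^2_{loc}(\R^2;\R^2)$ be curl-free. Along a subsequence, there is a nonnegative Radon measure $\nu$ on $\R^2\times S^1$ such that for every continuous, compactly supported matrix field $N$,
\begin{equation*}
\int h_n\cdot Nh_n\to\int\xi\cdot N(x)\xi\,d\nu(x,\xi)\,,\qquad\|\Pi(Nh_n)\|_{L^2}^2\to\int(\xi\cdot N(x)\xi)^2\,d\nu(x,\xi)\,.
\end{equation*}
\end{theorem}

\begin{theorem}[Minimal Gain]
\label{gain}
For all $\eta,K>0$ there are $L\geq1$ and $\delta>0$ with the following property. Let $\rho$ be bounded and mean-free on $\T^2$, and assume that $b(x,s)\geq\eta$ and $\mu(x,s)\leq K$ for some $x$ and some $s\leq1$. Then there are a cell $D\subset B(x,L\sqrt s)$ of radius at least $\delta\sqrt s$ and a building block $v$ on $D$ with
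\begin{equation*}
q_{\T}(v;g)\leq-\delta|D|\,.
\end{equation*}
\end{theorem}

\begin{proof}
Suppose that the statement fails for $L=n$ and $\delta=1/n$, at a point $(0,s_n)$. We may assume that $s_n$ converges. If the limit is positive, let $g_n$ be the field of the $n$-th counterexample. If $s_n\to0$, let $g_n$ be this field in the rescaled variable $x/\sqrt{s_n}$. Since $\mu\leq K$, along a subsequence $g_n\rightharpoonup g$ in $L^2_{loc}(\R^2)$, and $g$ satisfies the growth condition of Lemma \ref{liouville}. Let $\nu$ be the H-measure of $g_n-g$, and set
\begin{equation*}
\mathcal{Q}(v)=\int\Big((\xi\cdot S_v\xi)^2-|Dv^T\xi|^2-\xi\cdot(Dv)^2\xi+\xi\cdot(v\cdot\nabla Dv)\xi\Big)\,d\nu\,.
\end{equation*}
Every divergence-free $v\in C_c^\infty$ supported in a disc of radius at most $\frac14$ is a multiple of a building block. Passing to the limit with Theorem \ref{hmeasure} and Lemma \ref{formq}(i), we find for all such $v$ that
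\begin{equation}
\label{limitstable}
\tilde q(v;g)+\mathcal{Q}(v)\geq0\,.
\end{equation}
Here $\tilde q=q_{\T}$ in the first case and $\tilde q=q$ in the second.

\medskip
\noindent\textbf{Claim.} We have $\mathcal{Q}=0$, and $\Sigma(g_n)\rightharpoonup\Sigma(g)$ as measures.

\medskip
Fix a unit vector $e$ and a cutoff function $\zeta$ with small support. Consider
\begin{equation*}
v_j=j^{-2}\nabla^\perp\big(\zeta\cos(je\cdot x)\big)\,,\qquad v_j'=j^{-2}\nabla^\perp\big(\zeta\sin(je\cdot x)\big)\,.
\end{equation*}
As $j\to\infty$ we have $Dv_j=-\zeta\cos(je\cdot x)\,e^\perp\otimes e+O(1/j)$, while $(Dv_j)^2$ and $v_j\cdot\nabla Dv_j$ are $O(1/j)$. The field $g$ is fixed, so both the first term in \eqref{defq} and $\int|Dv_j^Tg|^2$ converge to $\frac12\int\zeta^2(e^\perp\cdot g)^2$. Thus $\tilde q(v_j;g)\to0$, and likewise for $v_j'$. Adding the two inequalities \eqref{limitstable}, we get
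\begin{equation*}
0\leq\int\zeta^2\Big(4(\xi\cdot e)^2(\xi\cdot e^\perp)^2-(\xi\cdot e^\perp)^2\Big)\,d\nu=\frac12\int\zeta^2(\cos2\vartheta-\cos4\vartheta)\,d\nu\,,
\end{equation*}
where $\vartheta$ is the angle between $\xi$ and $e$. The right-hand side has zero average over $e\in S^1$, so it vanishes for every $e$. Since $\zeta$ is arbitrary, the second and the fourth Fourier coefficients of $\nu$ in the variable $\xi$ are zero. Therefore, when we integrate an even polynomial in $\xi$ of degree at most four against $\nu$, we may replace it by its average over $S^1$.

The average of $\Sigma(\xi)$ is zero, which gives the second part of the Claim. For a traceless matrix $Dv$ with rows $(a_1,a_2)$ and $(a_3,-a_1)$, the four terms in the integrand of $\mathcal{Q}$ have the averages
\begin{equation*}
2a_1^2+\tfrac12(a_2+a_3)^2\,,\qquad-a_1^2-\tfrac12(a_2^2+a_3^2)\,,\qquad-a_1^2-a_2a_3\,,\qquad0\,.
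\end{equation*}
These add up to zero, and the Claim is proved.

\medskip
By \eqref{limitstable}, the Claim and Lemma \ref{formq}(i), the field $g$ satisfies \eqref{stable}. So $g$ is constant. Hence $g_n$ and $\Sigma(g_n)$ converge weakly to the constants $g$ and $\Sigma(g)$. The bound $\mu\leq K$ controls the tails of the heat kernel. Therefore the heat extensions and their gradients converge at $x=0$, locally uniformly in the time parameter. It follows that $b(0,s_n)\to0$, which contradicts $b(0,s_n)\geq\eta$.
\end{proof}

\section{Multiscale analysis}
\label{chmulti}

In this chapter $d=2$, and we prove ingredient (a) of \emph{Step 1}. A field can be large and still have small activity everywhere, if it is a sum of many small contributions at different scales. We must show that such a field has a large force.

The geometric idea is the following. If the force is small, each new small contribution to $g_s$ has to be nearly parallel to $g_s$. If the activity is small, these contributions have to be nearly isotropic. The two requirements are incompatible unless $g_s$ stops changing. To turn this into a proof we follow the heat extensions along a Brownian motion, as in \cite{BM}.

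\begin{theorem}
\label{multiscale}
There are universal constants $\varepsilon,\eta,K,c>0$ with the following property. Let $\rho$ be bounded and mean-free on $\T^2$. If \eqref{level} holds and $F(\rho)\leq\varepsilon\sqrt A$, then
\begin{equation*}
\Big|\bigcup_{(x,s)\in\mathcal{S}}B(x,\sqrt s)\Big|\geq cA\,,\qquad\text{where }\mathcal{S}=\{(x,s)\in\T^2\times(0,1]:\ b>\eta,\ \mu<K\}\,.
\end{equation*}
\end{theorem}

\subsection{A pointwise identity}
Let $\omega=\partial_1U_2-\partial_2U_1$, so that $\|\omega\|_{L^2}=F$ and $\Delta U=\nabla^\perp\omega$. We write $\LL=\Delta-\partial_s$ and $N=\nabla g_s$, and we denote by $N^\circ=N+\frac12\rho_sI$ the traceless part of the symmetric matrix $N$. By the Cayley--Hamilton theorem,
\begin{equation}
\label{CH}
N^2=-\rho_sN^\circ+\big(\tfrac12\rho_s^2-\det N\big)I\,.
\end{equation}
Since $\LL(g_s\otimes g_s)=2N^2$, this identity and \eqref{stokes} give
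\begin{equation}
\label{eqR}
\LL R_s=2\rho_sN^\circ\,,\qquad\nabla^\perp p_s=-\rho_sg_s^\perp+Z\,,\qquad Z:=(\dv R_s)^\perp-\nabla\omega_s\,.
\end{equation}
Fix $h\in C_c^\infty((0,2))$ with $0\leq h\leq1=h(1)$. For a unit vector $e$ define
\begin{equation*}
H(z)=h(|z|)\frac{e\cdot z}{|z|}\,.
\end{equation*}
Then $\Delta H=\tilde h(|z|)\,e\cdot z$ with $\tilde h\in C_c^\infty((0,2))$. The function $Q(z)=\tilde h(|z|)\,e^\perp\cdot z$ therefore satisfies $z^\perp\cdot\nabla Q=\Delta H$. In the next formulas $H$, $Q$ and their derivatives are evaluated at $g_s$. By \eqref{CH}, by $\dv\cof N=0$, and by \eqref{eqR}, we have respectively
\begin{align*}
\LL[H(g_s)]&=D^2H:N^2=-\rho_sN^\circ:D^2H+\tfrac12\rho_s^2\,\Delta H-\Delta H\det N\,,\\
\dv(\cof N\,\nabla H)&=\Delta H\det N\,,\\
\dv(Q\,\nabla^\perp p_s)&=\nabla^\perp p_s\cdot N\nabla Q=-\rho_s\,g_s^\perp\cdot N^\circ\nabla Q+\tfrac12\rho_s^2\,\Delta H+Z\cdot N\nabla Q\,.
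\end{align*}
Combining these three identities with $\LL R_s=2\rho_sN^\circ$ yields
\begin{equation}
\label{key}
\LL[H(g_s)]=\dv W-Z\cdot N\nabla Q(g_s)+\Phi(g_s):\LL R_s\,,
\end{equation}
where
\begin{equation*}
W=Q(g_s)\nabla^\perp p_s-\cof N\,\nabla H(g_s)\,,\qquad\Phi(z)=\tfrac12\big(z^\perp\otimes\nabla Q(z)-D^2H(z)\big)\,.
\end{equation*}
The functions $H,Q,\Phi$ are smooth, supported in $\{|z|<2\}$, and linear in $e$. In particular
\begin{equation}
\label{Wbound}
|W|\leq C\big(|N|+|\nabla R_s|+|\nabla\omega_s|\big)\,.
\end{equation}

\subsection{Estimates along Brownian paths}
Let $(X_t)_{0\leq t\leq1}$ be the Brownian motion on $\T^2$ with generator $\Delta$ and with uniform initial law. Functions of $(x,s)$ are evaluated along the path $(X_t,1-t)$, whose generator is $\LL$. A star denotes the supremum along this path. The fields $g$, $p$ and $\omega$ belong to $C^{1/2}$, so the gradients of all heat extensions below are $O(s^{-1/4})$. Hence all stochastic integrals below are true martingales.

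We use a standard hitting estimate, in the spirit of \cite{BGS}. If $\mathcal{U}\subset\T^2\times(0,1]$ is open, then
\begin{equation}
\label{hit}
\PP(\text{the path meets }\mathcal{U})\leq C\Big|\bigcup_{(x,s)\in\mathcal{U}}B(x,\sqrt s)\Big|\,.
\end{equation}
Indeed, from the entrance point $(x,s)$ the path ends in $B(x,\sqrt s)$ with a probability bounded from below, and $X_1$ is uniformly distributed.

If $\mu(x,s)>\lambda$, the Hardy--Littlewood maximal function of $|g|^2$ exceeds $\lambda/4$ on $B(x,\sqrt s)$. So \eqref{hit}, the weak-type maximal inequality and \eqref{level} give
\begin{equation}
\label{tail}
\PP(\mu^*>\lambda)\leq\frac C\lambda\int_{\{|g|^2>\lambda/8\}}|g|^2\leq CA\lambda^{-2}\,.
\end{equation}
Consider the martingale $Y_t=g_{1-t}(X_t)$. Since $\|g\|_{L^2}^2\leq12$ and the first eigenvalue of $\T^2$ is $4\pi^2$, we have $|Y_0|<1$. Let $\sigma$ be the first time at which $|Y_t|=1$, with $\sigma=1$ if there is none, and let $\Omega=\{\sigma<1\}$. By \eqref{bmu} and \eqref{tail},
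\begin{equation}
\label{moments}
\PP(\Omega)\leq CA\,,\qquad\EE\big[\one_\Omega(\mu^*)^{7/4}\big]\leq CA\,.
\end{equation}
Let $\bar\omega$ be the supremum of $(e^{s\Delta}\omega^2)^{1/2}$ along the path, so that $\sqrt s\,|\nabla\omega_s|\leq C\bar\omega$. Doob's inequality gives $\PP(\bar\omega>\lambda)\leq F^2\lambda^{-2}$. Therefore
\begin{equation}
\label{omega}
\EE\big[\one_\Omega\bar\omega^{3/2}\big]\leq C\,\PP(\Omega)^{1/4}F^{3/2}\leq C\varepsilon^{3/2}A\,,\qquad\EE\int_0^1|\nabla\omega_s|^2\,dt\leq F^2\leq\varepsilon^2A\,.
\end{equation}
Finally, set
\begin{equation*}
\beta=\frac1A\EE\big[\one_\Omega(b^*)^{3/2}\big]\,,\quad V=\int_\sigma^1|N|^2dt\,,\quad J=\int_\sigma^1\one_{\{|Y_t|\leq2\}}|N|^2dt\,,\quad I=\int_\sigma^1|\nabla R_s|^2dt\,.
\end{equation*}
By \eqref{bmu} and \eqref{moments} we have $\beta\leq C$.

\begin{lemma}
\label{quadvar}
We have $\EE V^{3/2}\leq CA$, $\ \EE J^3\leq CA$ and $\EE I^{3/4}\leq C\beta^{1/2}A$.
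\end{lemma}
\begin{proof}
The quadratic variation of $Y$ on $[\sigma,1]$ is $2V$. By the Burkholder--Davis--Gundy (BDG) inequality, \eqref{bmu} and \eqref{moments},
\begin{equation*}
\EE V^{3/2}\leq C\,\EE|Y_1-Y_\sigma|^3\leq CA\,.
\end{equation*}
The function $\Psi(z)=(1+|z|^2)^{1/2}$ is convex, $1$-Lipschitz, and uniformly convex on $\{|z|\leq2\}$. By It\^o's formula,
\begin{equation*}
cJ\leq|Y_1-Y_\sigma|+\Big|\int_\sigma^1\nabla\Psi(Y)\cdot dY\Big|\,,
\end{equation*}
and the second bound follows from BDG.

For the third bound we apply It\^o's formula to $|R|^2$. We have $R_0=0$ and $|\LL R_s|\leq C|N|^2$. Hence $I\leq|\mathcal{M}|+Cb^*V$, where $\mathcal{M}$ is a stochastic integral over $[\sigma,1]$ with quadratic variation at most $C(b^*)^2I$. By BDG and the Cauchy--Schwarz inequality,
\begin{equation*}
\EE I^{3/4}\leq C(\beta A)^{1/2}\Big(\big(\EE I^{3/4}\big)^{1/2}+\big(\EE V^{3/2}\big)^{1/2}\Big)\,.
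\end{equation*}
Thus $\EE I^{3/4}\leq C(\beta+\beta^{1/2})A\leq C\beta^{1/2}A$.
\end{proof}

\subsection{Proof of Theorem \ref{multiscale}}
On $\Omega$ we choose $e=Y_\sigma$ in the definition of $H$. Then $H\leq1$, $H(Y_\sigma)=1$, and $H(Y_1)=0$ if $|Y_1|>2$. The event $\{|Y_1|>2\}$ has probability $A$ and is contained in $\Omega$. By It\^o's formula,
\begin{equation}
\label{start}
A\leq\EE\big[\one_\Omega\big(H(Y_\sigma)-H(Y_1)\big)\big]=-\EE\int_\sigma^1\LL[H(g_s)]\,dt\,.
\end{equation}
We estimate the contributions of the three terms in \eqref{key}.

\medskip
\emph{The divergence term.} Lift $X$ to $\R^2$. Given the path up to time $\sigma$, the increment $X_{\sigma+r}-X_\sigma$ is Gaussian with covariance $2r$ times the identity. So, by Gaussian integration by parts, we may replace $\dv W$ at time $\sigma+r$ with $W\cdot(X_{\sigma+r}-X_\sigma)/(2r)$ inside the expectation. By \eqref{Wbound} we have $|W|\leq Cs^{-1/2}(b^*+\bar\omega)$. Hence
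\begin{equation*}
\Big|\EE\int_\sigma^1\dv W\,dt\Big|\leq C\,\EE\big[\one_\Omega(b^*+\bar\omega)\Gamma\big]\,,\qquad\Gamma=\int_0^{1-\sigma}\frac{|X_{\sigma+r}-X_\sigma|}{r\sqrt{1-\sigma-r}}\,dr\,.
\end{equation*}
By Minkowski's inequality, the conditional $L^3$ norm of $\Gamma$ is at most $C\int_0^{1-\sigma}(r(1-\sigma-r))^{-1/2}dr=C\pi$. Thus $\EE[\one_\Omega\Gamma^3]\leq CA$. By H\"older's inequality and \eqref{omega}, this term is at most $C(\beta^{2/3}+\varepsilon)A$.

\medskip
\emph{The term with $Z$.} By \eqref{omega} and Lemma \ref{quadvar}, it is at most
\begin{equation*}
C\,\EE(VI)^{1/2}+C(\EE V)^{1/2}(\varepsilon^2A)^{1/2}\leq C(\beta^{1/3}+\varepsilon)A\,.
\end{equation*}
Here we used $\EE(VI)^{1/2}\leq(\EE V^{3/2})^{1/3}(\EE I^{3/4})^{2/3}$ and $\EE V\leq\PP(\Omega)^{1/3}(\EE V^{3/2})^{2/3}$.

\medskip
\emph{The term with $\LL R_s$.} It\^o's formula for $\Phi(g_s):R_s$ gives
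\begin{equation*}
\EE\int_\sigma^1\Phi(g_s):\LL R_s\,dt=\EE\Big[\Phi(g_s):R_s\Big]_{t=\sigma}^{t=1}-\EE\int_\sigma^1\Big(R_s:\LL[\Phi(g_s)]+2\nabla R_s\cdot\nabla[\Phi(g_s)]\Big)dt\,.
\end{equation*}
We have $|\LL[\Phi(g_s)]|\leq C\one_{\{|g_s|\leq2\}}|N|^2$. So this term is at most
\begin{equation*}
C\,\EE\big[\one_\Omega b^*(1+J)\big]+C\,\EE(VI)^{1/2}\leq C(\beta^{2/3}+\beta^{1/3})A\,.
\end{equation*}

\medskip
Inserting the three bounds in \eqref{start}, we get $1\leq C(\beta^{1/3}+\varepsilon)$. If $\varepsilon$ is small, it follows that $\beta\geq\beta_0$ for a universal $\beta_0>0$. Now let $K\geq1$, and split $\Omega$ according to whether $b^*\leq\eta$, or $\mu^*\geq K$, or neither. By \eqref{bmu} and \eqref{moments},
\begin{equation*}
\beta_0A\leq C\eta^{3/2}A+CK^{-1/4}A+CK^{3/2}\,\PP(b^*>\eta,\ \mu^*<K)\,.
\end{equation*}
We fix $\eta$ small and $K$ large, and obtain $\PP(b^*>\eta,\ \mu^*<K)\geq cA$. On this event the path meets $\mathcal{S}$, and \eqref{hit} concludes the proof. \qed

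\appendix

\section{Proof of Lemmas \ref{existence}, \ref{expansion} and \ref{formq}}
\label{applemmas}

\subsection{Proof of Lemma \ref{existence}}
\label{proofexistence}
A minimizing sequence $u_n$ has a weak-$*$ limit $u$ in $L^\infty_t H^1_x$ along a subsequence, and $u$ is admissible. The solutions $\rho_n$ are bounded in $L^\infty$ and uniformly Lipschitz in time with values in $H^{-1}$. So a further subsequence converges in $C_tH^{-1}_x$. This allows us to pass to the limit in $u_n\rho_n$ and in the final energy. Hence $u$ is a $\tau$-optimal step.

Among scalars bounded by $\|\bar\rho\|_\infty$, elliptic regularity gives
\begin{equation}
\label{Ulip}
\|\nabla U(\rho)\|_\infty\leq C\,,\qquad\|\nabla U(\rho_1)-\nabla U(\rho_2)\|_{L^2}\leq\|\Sigma(g_1)-\Sigma(g_2)\|_{L^2}\leq C\|\rho_1-\rho_2\|_{\dot H^{-1}}\,.
\end{equation}
Moreover, two solutions of \eqref{transport} with Lipschitz velocities $u_1,u_2$ satisfy
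\begin{equation*}
\frac{d}{dt}\|\rho_1-\rho_2\|_{\dot H^{-1}}\leq\|\nabla u_1\|_\infty\|\rho_1-\rho_2\|_{\dot H^{-1}}+\|\bar\rho\|_\infty\|u_1-u_2\|_{L^2}\,.
\end{equation*}
So the contraction principle in $C_t\dot H^{-1}_x$ solves \eqref{transport} with $u=U/F$ as long as $F$ stays away from zero. On a bounded time interval this is the case while $F>\kappa E$, because an admissible field conserves $\|\rho\|_{L^2}$ and hence cannot drive $E$ to zero in finite time. \qed

\subsection{Proof of Lemma \ref{expansion}}
\label{proofexpansion}
Let $X_\alpha$ be the flow of $v$, and let $a=(DX_\alpha)^{-1}(DX_\alpha)^{-T}$. Changing variables in the Dirichlet principle gives
\begin{equation}
\label{dirichlet}
E(\rho_\alpha)=\max_\psi\int\Big(\rho\psi-\frac12\nabla\psi\cdot a\nabla\psi\Big)\,.
\end{equation}
We write $\psi=\varphi+\chi$ and maximize over $\chi$. Since $e^{-2|\alpha|}I\leq a\leq e^{2|\alpha|}I$, we find
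\begin{equation*}
E(\rho_\alpha)-E(\rho)=-\frac12\int g\cdot(a-I)g+\frac{1+O(\alpha)}{2}\big\|\Pi_{\T}\big((a-I)g\big)\big\|_{L^2}^2\,.
\end{equation*}
Outside the cells $a=I$. Inside them,
\begin{equation*}
(DX_\alpha)^{-1}=I-\alpha Dv+\frac{\alpha^2}{2}\big((Dv)^2-v\cdot\nabla Dv\big)+O(\alpha^3)\,.
\end{equation*}
By scaling, the constant in $O(\alpha^3)$ does not depend on the radii. Inserting this expansion proves the lemma. \qed

\subsection{Proof of Lemma \ref{formq}}
\label{proofformq}
(i) On $\{|z|\leq\frac12\}$ the Green functions of $\T^d$ and of $\R^d$ differ by a smooth function $\gamma$ with constant Laplacian. For $f=S_vg$ we have
\begin{equation*}
q_{\T}(v;g)-q(v;g)=\iint\gamma(x-y)\dv f(x)\dv f(y)=-\iint f(x)\cdot D^2\gamma(x-y)f(y)\,.
\end{equation*}
This form is compact and bounded by $C\|f\|_{L^1}^2\leq Cr^d\|g\|^2_{L^2(D)}$. For a constant vector $z$ we have $\dv(S_vz)=\Delta(v\cdot z)$. This function is annihilated by the kernel, because $\Delta\gamma$ is constant and $\int v=0$. So we may replace $g$ by $g-g_D$.

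\medskip
(ii) Let $\varphi\in C_c^\infty(\R^d)$ and $\rho=-\Delta\varphi$. The proof of Lemma \ref{expansion} shows that $q(v;\nabla\varphi)$ is the second derivative of $\frac12\|\rho_\alpha\|^2_{\dot H^{-1}(\R^d)}$ at $\alpha=0$. Computing the same derivative from \eqref{transport} gives
\begin{equation}
\label{eulerian}
q(v;\nabla\varphi)=\|\dv(\rho v)\|^2_{\dot H^{-1}(\R^d)}+\int\rho\,v\cdot\nabla(v\cdot\nabla\varphi)\,.
\end{equation}
Both sides involve $\varphi$ only near the support of $v$, so \eqref{eulerian} holds for every smooth $\varphi$. Since $\dv\Sigma(g)=-\rho g$, we obtain
\begin{equation*}
q_0(v;\nabla\varphi)=\|\dv(\rho v)\|^2_{\dot H^{-1}(\R^d)}+\int\rho\,v\cdot D^2\varphi\,v\,.
\end{equation*}
This depends only on $D^2\varphi$. By its definition, $q_0(v;\cdot)$ is bounded on $L^2(D)$, uniformly over building blocks. The general case follows by mollification.

\medskip
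(iii) The difference $q-q_0$ integrates to zero in $y$. After the integration in $y$ the form is translation invariant, so it is diagonal in Fourier variables. Its symbol is obtained by inserting $\varphi=e^{ik\cdot x}/|k|$ in the Hermitian version of \eqref{eulerian}. For $r=1$ this gives $-m_v(k)$, and the general case follows by scaling.

\medskip
(iv) Let $\vartheta$ be the angle between $k$ and $l$. Then $|k\cdot\hat v(l)|^2=|k|^2|\hat v(l)|^2\sin^2\vartheta$, and $|\hat v|$ is radial. By the Fourier series of the Poisson kernel, the average of $\sin^2\vartheta/|k+l|^2$ over $\vartheta$ is $\frac12\max(|k|,|l|)^{-2}$. Hence
\begin{equation*}
m_v(k)=\frac{|k|^2}{2}\int_{|l|>|k|}|\hat v(l)|^2\Big(1-\frac{|k|^2}{|l|^2}\Big)\,dl\,.
\end{equation*}
Since $\hat v$ is analytic and nonzero, the claim follows. \qed

\section{Greedy mixing in higher dimensions}
\label{apphigh}

We prove \eqref{descent} for $d\geq3$. Fix a building block $v\neq0$ on the unit ball, and let $\bar m$ be the average of $m_v$ over all images of $v$ under the orthogonal group. Since $l\cdot\hat v(l)=0$, there is a rapidly decaying function $\varrho\geq0$, not identically zero, with
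\begin{equation*}
\bar m(k)=\int\varrho(|l|)\,|k|^4\sin^2\vartheta\,\big(|k|^{-2}-|k+l|^{-2}\big)\,dl\,.
\end{equation*}
The weight $\sin^2\vartheta$ turns spherical means in $\R^d$ into constant multiples of spherical means in $\R^{d+2}$. In $\R^{d+2}$ we have $\Delta|z|^{-2}=-2(d-2)|z|^{-4}<0$. So the mean of $|z|^{-2}$ over a sphere of radius $|l|$ around $k$ is smaller than $|k|^{-2}$ by at least $c|k|^{-4}\min(|k|^2,|l|^2)$. It follows that $\bar m(k)\geq c\min(1,|k|^2)$.

By Lemma \ref{formq}(i), (iii) and Plancherel's theorem, the average of $q_{\T}(v_{y,r};g)$ over the orthogonal group and over $y\in\T^d$ is at most
\begin{equation*}
-r^d(c-Cr^d)\sum_k\min(1,r^2|k|^2)|\hat g(k)|^2\,.
\end{equation*}
For a small $r=r(d)$ this is at most $-c'E(\bar\rho)$. So some building block $v'$ satisfies $q_{\T}(v';g)\leq-c'E(\bar\rho)$. We apply Lemma \ref{expansion} to the admissible field $\pm v'$, with the sign that makes the linear term nonpositive, and with $\alpha=\alpha_0(d)\tau$ for a small $\alpha_0(d)$. This gives \eqref{descent}. \qed

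\begin{remark}
The cell used here has a fixed radius. So for $d\geq3$ inequality \eqref{descent} also holds under any stronger Sobolev constraint on the velocity, with a constant depending on the constraint.
\end{remark}

\section{Remarks on the palenstrophy constraint}
\label{apppal}

In the plane, arbitrarily small cells cannot be avoided. A palenstrophy constraint makes them too expensive, and the uniform inequality is lost.

\begin{theorem}
For all $\tau,\delta>0$ there is a smooth mean-free $\bar\rho\neq0$ on $\T^2$ such that
\begin{equation*}
E(\rho(\tau,\cdot))\geq(1-\delta)E(\bar\rho)
\end{equation*}
for every mean-free, divergence-free field with $\|\Delta u(t,\cdot)\|_{L^2}\leq1$.
\end{theorem}

\begin{proof}
By approximation it suffices to consider smooth $u$. Let $X$ be the flow, and let $\Lambda=\int_0^\tau|\nabla u(t,X_t)|\,dt$. By the inequalities of Trudinger and Jensen, $e^\Lambda$ is bounded in every $L^p$ with $p<\infty$, uniformly in $u$. We have
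\begin{equation*}
|DX_\tau|\leq Ce^\Lambda\,,\qquad|D^2X_\tau|\leq Ce^{3\Lambda}\int_0^\tau|D^2u(t,X_t)|\,dt\,.
\end{equation*}
So $DX_\tau$ is bounded in $W^{1,3/2}$. Hence the matrix fields $a=(DX_\tau)^{-1}(DX_\tau)^{-T}$ lie in a compact set $\mathcal{K}\subset L^1$, all of whose elements are symmetric and positive with $\det a=1$.

For any such matrix, the average of $(e\cdot ae)^{-1}$ over $e\in S^1$ equals $1$. The corresponding Riemann sums converge uniformly on bounded sets of such matrices. Since $\mathcal{K}$ is bounded in $L^1$, there are pairwise non-parallel frequencies $k_1,\dots,k_m\in2\pi\mathbb{Z}^2$, with directions $e_j$, such that
\begin{equation*}
\frac1m\sum_{j=1}^m\int_{\T^2}\frac{dx}{e_j\cdot a(x)e_j}\geq1-\frac\delta2\qquad\text{for all }a\in\mathcal{K}\,.
\end{equation*}
Let $\varphi_{n,j}=\cos(nk_j\cdot x)/(n|k_j|)$ and $\bar\rho_n=-\Delta\sum_j\varphi_{n,j}$, so that $E(\bar\rho_n)=m/4$. Suppose that for every $n$ some field violates the claim for $\bar\rho_n$. Along a subsequence the corresponding matrix fields converge in $L^1$ to some $a\in\mathcal{K}$. Testing \eqref{dirichlet} with $\psi=\sum_jf_j\varphi_{n,j}$, where the $f_j$ are smooth, gives
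\begin{equation*}
\liminf_{n\to\infty}E(\rho_n(\tau,\cdot))\geq\sum_j\int\Big(\frac{f_j}{2}-\frac{f_j^2}{4}\,e_j\cdot ae_j\Big)\,.
\end{equation*}
The supremum of the right-hand side over the $f_j$ is $\frac14\sum_j\int(e_j\cdot ae_j)^{-1}\geq(1-\frac\delta2)\frac m4$. This is a contradiction.
\end{proof}

\end{document}
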